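\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{{\bf A short proof of de Th\'elin's inequality\\
and criteria for Ahlfors currents}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Th\'elin proved a length--area inequality for holomorphic maps from an
open complex manifold to a compact hermitian manifold, and deduced two
criteria for the existence of Ahlfors currents. We give a short proof of
these results under the original hypotheses. The inequality is read off
from the discriminant of a quadratic polynomial, with an explicit constant.
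Each criterion then comes from the monotonicity of a single function.
\end{abstract}

AMS: 32A15, 32U40.

\section*{Introduction}

Let $V$ be a connected non-compact complex manifold of dimension $k$, let
$(X,\omega)$ be a compact hermitian manifold, and let $f:V\to X$ be a
holomorphic map which is nondegenerate, that is, of rank $k$ at some point.
We fix a function $\tau:V\to[0,+\infty[$ such that:

(i) $\tau$ is of class $C^1$;

(ii) the sets $\{\tau\leq r\}$ are compact;

(iii) for some $r_0>0$, the critical points of $\tau$ in
$\{\tau\geq r_0\}$ are isolated.

We write $V(r)=\{\tau<r\}$ and $S_r=f_*[V(r)]$. By (ii) and (iii), each set
$\{r_0\leq\tau\leq R\}$ contains finitely many critical points. So the
critical values in $[r_0,+\infty[$ form a locally finite set $\mathcal C$.

The two degrees of $f$ that we need are
$$
t_k(r)=\int_{V(r)}f^*\omega^k,\qquad
t_{k-1}(r)=\int_{V(r)}i\partial\tau\wedge\overline\partial\tau\wedge
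f^*\omega^{k-1}.
$$
The first one is the volume of $f(V(r))$ with multiplicity, or equivalently
the mass $\langle S_r,\omega^k\rangle$ of $S_r$. It is positive for large
$r$. An \emph{Ahlfors current} is a closed current which is the limit of a
sequence $S_{r_n}/t_k(r_n)$ with $r_n\to+\infty$. Such a current is
positive, of bidimension $(k,k)$ and of mass $1$.

For entire curves, these currents exist thanks to the length--area
inequality of Ahlfors (see \cite{Ah}, \cite{McQ} and \cite{Br}). For
$k\geq2$ they may fail to exist, and de Th\'elin \cite{dT} gave sufficient
conditions in terms of $t_k$ and $t_{k-1}$. Our purpose is to simplify the
proof of his three main theorems.

For a form $\Psi$ of degree $2k-1$ on $X$, let $\|\Psi\|$ be the supremum
of $|\Psi(e_1,\dots,e_{2k-1})|$ over all families of real tangent vectors
which are orthonormal for $\omega(\cdot,J\cdot)$. We put
$$
\|dS_r\|=\sup\{|\langle S_r,d\Psi\rangle| :
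\Psi\mbox{ smooth},\ \|\Psi\|\leq1\}.
$$
The norm $\|\partial S_r\|$ is the same supremum restricted to forms of
bidegree $(k-1,k)$. The central result is the following inequality.

\begin{theorem}[de Th\'elin]\label{inequality}
Both degrees are continuous on $]r_0,+\infty[$, and of class $C^1$ there
outside $\mathcal C$. For every $r>r_0$ not in $\mathcal C$,
$$
\|\partial S_r\|^2\leq\|dS_r\|^2\leq
\frac{2}{k!\,(k-1)!}\;t'_{k-1}(r)\,t'_k(r).
$$
\end{theorem}

In \cite{dT} the bound is stated for $\|\partial S_r\|^2$, with an
unspecified constant $K(X)$. Since $X$ is compact, another choice of
uniform norm on forms only changes the constant by a factor depending on
$(X,\omega)$.

The first criterion concerns maps of finite type.

\begin{theorem}[de Th\'elin]\label{criterion1}
Assume that $t_k(r)\leq C_1r^{C_2}$ for some $C_1,C_2>0$ and all large $r$,
and that
$$
\lim_{r\to+\infty}\frac{t_{k-1}(r)}{r^2\,t_k(r)}=0.
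$$
Then $f$ has an Ahlfors current.
\end{theorem}

The second one puts no bound on the volume.

\begin{theorem}[de Th\'elin]\label{criterion2}
Assume that, for some $\epsilon>0$ and $L>0$,
$$
\limsup_{r\to+\infty,\ r\notin\mathcal C}\
\frac{t'_{k-1}(r)}{r\,t_k(r)^{1-\epsilon}}\leq L.
$$
Then $f$ has an Ahlfors current.
\end{theorem}

Let us compare our proof with the earlier ones. In \cite{dT}, a test form
is first split, with uniform bounds, into products $\theta\wedge\Omega$
where $\Omega$ is strongly positive. Each product is estimated on average
over a shell $V(r)\setminus V(r')$, and then $r'$ tends to $r$. Burns and
Sibony \cite[Section 2]{BS} use a splitting of the same kind for weighted
currents. For $V=\Cc^k$, Marouani and Popovici \cite[Section 2.2]{MP}, and
then Kasuya and Popovici \cite{KP}, treat $f^*\omega$ as a degenerate
metric, for which pull-backs of bounded forms are bounded. They build area
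measures on spheres with its Hodge operator and apply H\"older's inequality
to them.

We also compute in the metric $f^*\omega$, but only in one tangent space.
This shows that a certain $2k$-form, quadratic in a real parameter, is
nonnegative, and Theorem \ref{inequality} follows by taking a discriminant.
There is no splitting of test forms, no average over shells and no area
measure.

For Theorem \ref{criterion1}, the proof in \cite{dT} uses a doubling lemma
to select intervals $[R_n,2R_n]$, and an integral estimate to select a
radius in each of them. We replace these steps by one differentiation of
the product $t_{k-1}t_k$. The general scheme of contradicting a
differential inequality is that of Ahlfors, and is also used in \cite{BS}.
For Theorem \ref{criterion2}, our computation is the one of \cite{dT},
written in that form.

Section 1 contains the proof of the inequality, and Section 2 that of the
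two criteria. In Section 3 we obtain the versions for balls of $\Cc^k$ as
special cases.

\section{Proof of the inequality}

The regularity of the degrees is a case of the following standard fact of
calculus.

\begin{lemma}\label{derivative}
Let $\Phi$ be a continuous $2k$-form on $V$. The function
$t(r)=\int_{V(r)}\Phi$ is continuous on $]r_0,+\infty[$ and $C^1$ on
$]r_0,+\infty[\,\setminus\,\mathcal C$. If $\Phi=d\tau\wedge\eta$ with
$\eta$ continuous, then $t'(r)=\int_{\partial V(r)}\eta$ on the latter set.
\end{lemma}

\begin{proof}
Around a noncritical point there is a positively oriented $C^1$ chart
$(\tau,y)$, with $y\in\Rr^{2k-1}$. So for $r>r_0$ the level $\{\tau=r\}$ is
a hypersurface outside a finite set. It has measure zero, and $t$ is
continuous at $r$ by dominated convergence.

If $\Phi=\varphi\,d\tau\wedge dy$ has compact support in such a chart,
Fubini's theorem gives $t'(r)=\int\varphi(r,y)\,dy$. This is continuous in
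$r$, and it equals $\int_{\{\tau=r\}}\eta$ when $\Phi=d\tau\wedge\eta$.
In general, let $I$ be a compact interval in
$]r_0,+\infty[\,\setminus\,\mathcal C$. Take finitely many continuous
functions $\rho_j$, compactly supported in such charts, whose sum is $1$ on
the compact set $\tau^{-1}(I)$. The previous case applies to each
$\rho_j\Phi$, and $(1-\sum\rho_j)\Phi$ only adds a constant to $t$ on $I$.
\end{proof}

We now prove the inequality. The current $S_r$ is real, so it is enough to
test it on real forms: multiply $\Psi$ by a constant of modulus $1$ which
makes $\langle S_r,d\Psi\rangle$ real, and take the real part. Let then
$\Psi$ be a smooth real $(2k-1)$-form with $\|\Psi\|\leq1$. We claim that,
for every $\lambda\in\Rr$,
\begin{equation}\label{pointwise}
\frac{\lambda^2}{k!}\,f^*\omega^k+2\lambda\,d\tau\wedge f^*\Psi
+\frac{2}{(k-1)!}\,i\partial\tau\wedge\overline\partial\tau\wedge
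f^*\omega^{k-1}\ \geq\ 0
\end{equation}
at every point $p$ of $V$.

If $df_p$ is not injective, its real rank is at most $2k-2$, because it is
complex linear. The first two terms then vanish at $p$. The third one is
nonnegative, as a product of semipositive $(1,1)$-forms.

If $df_p$ is injective, $f^*\omega$ is a hermitian metric on $T_pV$. The
unitary group is transitive on spheres, so there are complex linear
coordinates $z_j=x_j+iy_j$ on $T_pV$ in which
$$
f^*\omega=\sum_j dx_j\wedge dy_j,\qquad d\tau=a\,dx_1,\qquad
\mbox{hence}\quad
i\partial\tau\wedge\overline\partial\tau=\frac{a^2}{2}\,dx_1\wedge dy_1.
$$
Let $b$ be the coefficient of $dy_1\wedge dx_2\wedge\dots\wedge dy_k$ in
$f^*\Psi$. It is the value of $\Psi$ on an orthonormal family, so
$|b|\leq1$. The left side of (\ref{pointwise}) is
$$
(\lambda^2+2\lambda ab+a^2)\;dx_1\wedge dy_1\wedge\dots\wedge dx_k\wedge dy_k,
$$
which is nonnegative. This proves the claim.

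The integral of (\ref{pointwise}) over $V(r)$ is therefore a nondecreasing
function of $r$. We compute its derivative at $r>r_0$, $r\notin\mathcal C$,
with Lemma \ref{derivative}. Since
$\int_{\partial V(r)}f^*\Psi=\langle S_r,d\Psi\rangle$ by Stokes' theorem,
we get
$$
\frac{t'_k(r)}{k!}\,\lambda^2+2\,\langle S_r,d\Psi\rangle\,\lambda
+\frac{2\,t'_{k-1}(r)}{(k-1)!}\ \geq\ 0
\qquad\mbox{for all }\lambda\in\Rr.
$$
The discriminant of this polynomial is nonpositive, that is,
$$
\langle S_r,d\Psi\rangle^2\leq\frac{2}{k!\,(k-1)!}\;t'_{k-1}(r)\,t'_k(r).
$$
Taking the supremum over $\Psi$ gives Theorem \ref{inequality}. \qed

\section{Proof of Theorems \ref{criterion1} and \ref{criterion2}}

Suppose that $f$ has no Ahlfors current. Then there is $c>0$ such that
\begin{equation}\label{ode}
t'_{k-1}(r)\,t'_k(r)\geq c^2\,t_k(r)^2
\qquad\mbox{for all large }r\notin\mathcal C.
\end{equation}
Otherwise Theorem \ref{inequality} would give $r_n\to+\infty$ with
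$\|dS_{r_n}\|/t_k(r_n)\to0$. The currents $S_{r_n}/t_k(r_n)$ are positive
of mass $1$ on a compact manifold, so a subsequence would converge, and its
limit would be closed.

We show that (\ref{ode}) is incompatible with the hypotheses of each
theorem. Below, $r$ is large and derivatives are taken outside
$\mathcal C$. This is enough to prove monotonicity, because our functions
are continuous and $\mathcal C$ is locally finite.

\subsection{Proof of the first criterion}

By (\ref{ode}) we have $t'_{k-1}>0$, so the product $P=t_{k-1}t_k$ is
eventually positive. The inequality $u+v\geq2\sqrt{uv}$ and (\ref{ode})
give
$$
\frac{rP'}{P}=r\left(\frac{t'_{k-1}}{t_{k-1}}+\frac{t'_k}{t_k}\right)
\geq2c\,\sqrt{\frac{r^2\,t_k}{t_{k-1}}}\ \longrightarrow\ +\infty.
$$
Hence, for every $N$, the positive function $P/r^N$ is eventually
increasing. But $P=o(r^2t_k^2)$, so this function tends to $0$ when
$N=2C_2+2$. This is a contradiction. \qed

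\subsection{Proof of the second criterion}

Here $t'_{k-1}\leq(L+1)\,r\,t_k^{1-\epsilon}$, so (\ref{ode}) gives
$$
\frac{t'_k}{t_k^{1+\epsilon}}\geq\frac{c^2}{(L+1)\,r}.
$$
Hence the function $t_k^{-\epsilon}+\frac{\epsilon c^2}{L+1}\log r$ is
eventually nonincreasing. This is a contradiction, since it tends to
$+\infty$. \qed

\section{The case $V=\Cc^k$}

For maps defined on $\Cc^k$, the results are also formulated in \cite{dT}
with the form $\beta=\frac i2\sum dz_j\wedge d\overline z_j$ and the degrees
$$
a_k(r)=\int_{B(0,r)}f^*\omega^k,\qquad
a_{k-1}(r)=\int_{B(0,r)}\beta\wedge f^*\omega^{k-1}.
$$
This formulation follows from a suitable choice of $\tau$.

\begin{theorem}[de Th\'elin]\label{balls}
The degrees $a_k$ and $a_{k-1}$ are of class $C^1$ for $r>0$, and
$$
\|d(f_*[B(0,r)])\|^2\leq\frac{a'_{k-1}(r)\,a'_k(r)}{k!\,(k-1)!}.
$$
Theorems \ref{criterion1} and \ref{criterion2} hold with $B(0,r)$, $a_k$,
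$a_{k-1}$ in place of $V(r)$, $t_k$, $t_{k-1}$, and with
$\mathcal C=\emptyset$.
\end{theorem}

\begin{proof}
Fix any $r_0>0$. Put $\tau=\|z\|$ for $\|z\|\geq r_0$, and
$\tau=(\|z\|^2+r_0^2)/(2r_0)$ otherwise. Then (i)--(iii) hold with
$\mathcal C=\emptyset$. For $r>r_0$ we have $V(r)=B(0,r)$ and $t_k=a_k$,
and both $a_k$ and $a_{k-1}$ are $C^1$ by Lemma \ref{derivative}.

The euclidean norm of $d\tau$ is at most $1$, so
$2i\partial\tau\wedge\overline\partial\tau\leq\beta$. Thus
$a_{k-1}-2t_{k-1}$ is nonnegative and nondecreasing for $r>r_0$, which gives
$$
2t_{k-1}\leq a_{k-1}\qquad\mbox{and}\qquad 2t'_{k-1}\leq a'_{k-1}.
$$
As $r_0$ is arbitrary, all the assertions follow from Theorems
\ref{inequality}, \ref{criterion1} and \ref{criterion2}.
\end{proof}

\begin{remark}
The constant in our bound for $\|dS_r\|^2$ is optimal. Let $f$ be the
projection of $\Cc^k$ onto a flat torus, so that $f^*\omega=\beta$. Take
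$r$ so small that $f$ embeds the closed ball of radius $r$, and $\tau$ as
above with $r_0<r$. If $A$ is the area of the sphere of radius $r$, then
$\|dS_r\|=A$, $t'_k(r)=k!\,A$ and $t'_{k-1}(r)=(k-1)!\,A/2$, so equality
holds.
\end{remark}

\end{document}
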